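\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theorem}[lemma]{Theorem}
\DeclareMathOperator{\divg}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\newcommand{\calt}{\mathcal T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\fra}{\mathfrak a}
\newcommand{\p}{\partial}
\title{A short proof of the a priori estimates for low Mach number magnetohydrodynamic flows with a free boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the a priori estimates of R.~Zhang \cite{Zh} for low Mach number magnetohydrodynamic flows with a free boundary. The energy, the hypotheses and the conclusions are unchanged, in every dimension $n\geq2$ and at every order $r>[n/2]+2$. The total pressure serves as a defining function of the free surface, so no derivatives of the curvature along the surface are needed. The temperature, the pressure and the divergence of the velocity are handled by one Dirichlet estimate, and the injectivity radius by an ordinary differential inequality.
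\end{abstract}

\section{Introduction}

This paper concerns an inviscid, heat-conducting plasma surrounded by vacuum, in the limit of zero Mach number. Its velocity $v$, magnetic field $B$, total pressure $q$ and temperature $\calt$ obey
\begin{equation}\label{eq:LM}
\begin{aligned}
&\calt^{-1}D_tv=B\cdot\p B-\p q,&&D_tB=B\cdot\p v-(\divg v)B,\\
&D_t\calt=\calt\Delta\calt,&&\divg v=\Delta\calt,\qquad\divg B=0
\end{aligned}
\end{equation}
in a bounded moving domain $\cD_t\subset\mathbb R^n$, $n\geq2$. Here $\p$ is the spatial gradient and $D_t=\p_t+v\cdot\p$. The free surface $\p\cD_t$, with outer unit normal $N$, is carried by the flow of $v$, and on it
\begin{equation}\label{eq:BC}
B\cdot N=0,\qquad\calt=1,\qquad q=0,\qquad-\p_Nq>0.
\end{equation}
The inequality is the Taylor sign condition. We call a solution smooth if the free surface is smooth in space and time and the unknowns are smooth up to it.

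Christodoulou and Lindblad \cite{CL} found an energy that controls the free surface of an incompressible rotational fluid. Hao and Luo \cite{HL} adapted it to incompressible magnetohydrodynamics (MHD), for which a sharp well-posedness theory is now available \cite{IPTT}. Luo and Zeng \cite{LZ} treated (\ref{eq:LM}) with $B=0$ and $n=2,3$ by means of a parabolic equation for $\divg v$. Gu and Wang \cite{GW} justified the low Mach number limit for $B=0$ and an insulated surface. The a priori estimates for the full problem (\ref{eq:LM})--(\ref{eq:BC}) are due to Zhang \cite{Zh}, and we know of no other proof.

The proof in \cite{Zh} passes through Sobolev bounds for the second fundamental form. It imports from \cite{CL} the higher order projection formula, Sobolev inequalities on the free surface, and a boundary estimate for the full tensor $\p^rq$. It keeps its bounds linear in the highest norm, using three commutator lemmas in norms that count time derivatives separately. Three further lemmas track the injectivity radius. We prove the same theorem without these tools, by the following observations.

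First, the vector fields $|\p q|^2\p_i-\p_iq\,\p q\cdot\p$ are tangent to the free surface. Applying them repeatedly to a function $f$ that vanishes there, and to $q$ itself, bounds the tangential part of $\p^rf$ through that of $\p^rq$, which is in the energy. The remainders are traces of interior products. The normal components of $\p^rq$ cancel from the energy identity, so they need no boundary estimate.

Second, for $\sigma=\log\calt$ and $\cL=\divg(\calt\p\,\cdot\,)$, the heat equation and the constraint read $D_t\sigma=\cL\sigma=\divg v$. The same operator $\cL$ determines the pressure, so one Dirichlet estimate serves all scalar unknowns.

Third, the time interval may depend on the initial energy. It is therefore enough to bound the derivative of the energy by a constant until the energy doubles. This can be done in one scale of algebras, in which $D_t$ and $\p$ count equally.

Finally, the reciprocal of the injectivity radius is the supremum of an explicit function of two boundary points \cite[Theorem 4.18]{Fe}. Taylor's formula bounds the derivative of this function along the flow.

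We keep three ideas on which the energy itself is built: the cancellation between its interior and boundary parts \cite{CL,HL}, the parabolic estimate for $\divg v$ \cite{LZ}, and the pairing of $v\pm\calt^{1/2}B$ with the opposite characteristic derivative \cite{Zh}. Reading the regularity of the surface from the pressure is also an established idea; see \cite{CL,IPTT} and \cite[Corollary 2.3]{Zh}. The two-point function has been differentiated along curvature flows in \cite{An}, and its use to propagate a ball condition appears in \cite{JN}; see also \cite[Theorem 4.19]{Fe}. What we need from these works is proved below.

\subsection{Main results}

We first recall the energy of \cite{Zh}.

\begin{definition}
Let $\iota_0=\iota_0(t)$ be the supremum of those $\rho$ for which $(x,\tau)\mapsto x+\tau N(x)$ is one-to-one on $\p\cD_t\times(-\rho,\rho)$. Put $d_0=\iota_0(0)/16$ and $d=\operatorname{dist}(\cdot,\p\cD_t)$. Fix once and for all a smooth $\eta:\mathbb R\to[0,1]$ with $\eta=1$ on $(-\infty,1]$ and $\eta=0$ on $[2,\infty)$. In $\cD_t$ set
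\[
N=-\eta(d/d_0)\,\p d,\qquad Q^{ij}=\delta^{ij}-N^iN^j,
\]
\[
Q(\alpha,\alpha')=Q^{i_1j_1}\cdots Q^{i_kj_k}\alpha_{i_1\cdots i_k}\alpha'_{j_1\cdots j_k}.
\]
\end{definition}
On $\p\cD_t$, let $\Pi=I-N\otimes N$ act on every index of a tensor, so that $Q(\alpha,\alpha)=|\Pi\alpha|^2$ there. Write $\overline\p=\Pi\p$ for the tangential gradient and $\theta=\overline\p N$ for the second fundamental form. Put
\[
\fra=(-\p_Nq)^{-1},\qquad b=\calt^{1/2}B,\qquad D_\pm=D_t\pm b\cdot\p,\qquad r_*=[n/2]+2,
\]
and $(\curl u)_{ij}=\p_iu_j-\p_ju_i$. For $k>r_*$ let $E_k=E_k^a+E_k^b+E_k^{c+}+E_k^{c-}$, where, with summation over repeated indices,
\begin{align*}
E_k^a&=\int_{\cD_t}\calt^{-1}Q(\p^kv_j,\p^kv_j)+Q(\p^kB_j,\p^kB_j)\,dx+\int_{\p\cD_t}\fra|\Pi\p^kq|^2dS,\\
E_k^b&=\int_{\cD_t}\calt^{-1}|\p^{k-1}\curl v|^2+|\p^{k-1}\curl B|^2dx,\\
E_k^{c\pm}&=\int_{\cD_t}|\p D_t^{k-2}D_\mp\divg(v\pm2b)|^2dx.
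\end{align*}
A \emph{word} $\Gamma^j$ is a composition of $j$ letters from $\{D_t,\p_1,\dots,\p_n\}$, acting on Cartesian components. Let $\|f\|_{m,l}^2$ be the sum of $\|\Gamma^jf\|_{L^2(\cD_t)}^2$ over all words of length $j\leq m$ with at most $l$ letters $D_t$. The energy is
\[
\cE_r=\cE_{r_*}+\sum_{k=r_*+1}^rE_k,\qquad\cE_{r_*}=\|(v,B,\calt,\divg v)\|_{r_*,r_*-1}^2+\|q\|_{r_*,r_*-2}^2.
\]
The next two statements are Theorem 1.3 and Corollary 1.4 of \cite{Zh}.

\begin{theorem}\label{thm:main}
Let $n\geq2$ and $r>r_*$. Consider a smooth solution of (\ref{eq:LM})--(\ref{eq:BC}) and positive numbers $\epsilon_{0*},\epsilon_{1*},K_*,L_*$ such that $\calt\geq\epsilon_{1*}$ in $\cD_0$ and
\[
-\p_Nq\geq\epsilon_{0*},\qquad|\theta|+\frac1{\iota_0}\leq K_*,\qquad|\p^2q|+|\p D_tq|\leq L_*\qquad\text{on }\p\cD_0.
\]
There exists $T>0$, determined by $n$, $r$, $\epsilon_{0*}$, $\epsilon_{1*}$, $K_*$, $L_*$, $\vol\cD_0$ and $\cE_r(0)$, with the following property. At every time $t\leq T$ in the interval of existence, $\calt\geq\epsilon_{1*}$ in $\cD_t$,
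\[
-\p_Nq\geq\tfrac12\epsilon_{0*},\qquad|\theta|+\frac1{\iota_0}\leq2K_*,\qquad|\p^2q|+|\p D_tq|\leq2L_*\qquad\text{on }\p\cD_t,
\]
and
\[
\tfrac12\vol\cD_0\leq\vol\cD_t\leq2\vol\cD_0,\qquad\cE_r(t)\leq2\cE_r(0).
\]
\end{theorem}

\begin{corollary}\label{cor:reg}
At these times, the quantities that determine $T$ also bound
\[
\|(v,B,q,\calt,\divg v)\|_{r,r-2}+\sum_{k=0}^{r-2}\|\overline\p^k\theta\|_{L^2(\p\cD_t)}.
\]
\end{corollary}
\textbf{Remark. }In \cite{Zh}, $\cE_{r_*}$ also contains $\sum_{k=1}^{r_*}\|\overline\p^kq\|_{L^2(\p\cD_t)}^2$, which vanishes by (\ref{eq:BC}). Reading $\overline\p^k$ there as $\p^k$ or $\Pi\p^k$ would change nothing, since (\ref{eq:reg1})--(\ref{eq:reg2}) below bound $\p^kq$ and $D_t\p^kq$ in $H^1(\cD_t)$ for $k\leq r_*$.\\[2mm]
\textbf{Remark. }The blow up criterion \cite[Theorem 1.5]{Zh} is a separate result. It does use estimates that are linear in the highest norm, and we do not treat it.

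\section{Preliminaries}

Since $D_t\calt=\calt\divg v$, the temperature stays positive and its equation is parabolic. The boundary condition forces $\epsilon_{1*}\leq1$, so the maximum principle gives, at all times,
\begin{equation}\label{eq:max}
\calt\geq\epsilon_{1*},\qquad\text{and hence}\qquad\epsilon_{1*}^2\vol\cD_t\leq\cE_r(t).
\end{equation}
Our estimates are made at a time $t$ at which
\begin{equation}\label{eq:boot}
-\p_Nq\geq\tfrac12\epsilon_{0*}\ \text{ on }\p\cD_t,\qquad\iota_0(t)\geq\tfrac12\iota_0(0),\qquad\cE_r(t)\leq2\cE_r(0).
\end{equation}
We write $\Omega=\cD_t$; norms and integrals are over $\Omega$ unless indicated otherwise. The constant $C$ depends only on $n,r,\epsilon_{0*},\epsilon_{1*},K_*,\cE_r(0)$, and $O(1)$ is a number of modulus at most $C$. As all functions are smooth, we use membership to record bounds:
\[
\textit{a statement such as }f\in H^m\textit{ means }\|f\|_{H^m}\leq C.
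\]
The Sobolev, product and Poincar\'e inequalities hold with such constants; they are stated in Appendix \ref{sec:sob}.

\subsection{Geometric aspects}

\begin{lemma}[Federer]\label{lem:reach}
For distinct $x,y\in\p\cD_t$ put $\kappa(x,y)=2N(x)\cdot(y-x)/|y-x|^2$. Then $1/\iota_0=\sup|\kappa|$. The two open balls of radius $\iota_0$ tangent to $\p\cD_t$ at any point do not meet $\p\cD_t$.
\end{lemma}
\textit{Proof: }Expanding $|y-x\mp\rho N(x)|^2\geq\rho^2$ shows that $\sup|\kappa|\leq1/\rho$ exactly when all tangent balls of radius $\rho$ miss $\p\cD_t$. In that case $x$ is the unique boundary point nearest to $x+\tau N(x)$ for $|\tau|<\rho$, so $\rho\leq\iota_0$. Conversely, let $|\tau|<\iota_0$ and let $y$ be a boundary point nearest to $x+\tau N(x)$. Then $x+\tau N(x)=y+\tau'N(y)$ with $|\tau'|\leq|\tau|$. Hence $y=x$, and the tangent ball of radius $|\tau|$ misses $\p\cD_t$. $\Box$\\[2mm]
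The extended normal is supported where $d\leq2d_0\leq\iota_0(t)/4$. There $d$ is smooth and $|\p^2d|\leq C$. The nearest boundary point is $\bar x=x-d\,\p d$, and $\p_td=-v(\bar x)\cdot\p d$. Since $v\in H^{r_*}\subset W^{1,\infty}$, it follows that
\begin{equation}\label{eq:N}
|N|\leq1,\qquad|\p N|+|D_tN|\leq C\qquad\text{in }\Omega.
\end{equation}
Integrating $\divg(f^2N)$ gives the trace inequality
\begin{equation}\label{eq:trace}
\|f\|_{L^2(\p\Omega)}^2\leq C\|f\|_{L^2}\|f\|_{H^1}.
\end{equation}
With $M_{ij}=\p_iv_j$, the usual transport formulas read
\begin{equation}\label{eq:kin}
D_t\,dx=\divg v\,dx,\qquad D_t\,dS=\tr(\Pi M)\,dS,\qquad D_tN=-\Pi MN\ \text{ on }\p\Omega,
\end{equation}
where $\Pi M$ is the matrix product.

For a tensor $\alpha=(\alpha_{i_1\cdots i_kj})$, let $\alpha_j$ be the tensor obtained by fixing the last index, and let $\hat\alpha_{i_1\cdots i_kj}=\alpha_{i_1\cdots i_kj}-\alpha_{i_1\cdots i_{k-1}ji_k}$. Define
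\[
G(\alpha,\alpha')=Q(\alpha_j,\alpha'_j)+\hat\alpha\cdot\hat\alpha'.
\]
The interior part of $E_k^a+E_k^b$ is then
\[
I_k=\int\calt^{-1}G(\p^kv,\p^kv)+G(\p^kB,\p^kB)\,dx.
\]
The next two inequalities go back to \cite[Section 5]{CL}. The vector field in the proof also appears in \cite[Section 2.1]{Zh}.

\begin{lemma}
For a vector field $u$, a function $f$, and $1\leq k\leq r$, $2\leq m\leq r$,
\begin{gather}
|\p^ku|^2\leq C\big(G(\p^ku,\p^ku)+|\p^{k-1}\divg u|^2\big),\label{eq:hodge}\\
\|f\|_{H^m}\leq C\big(\|\Pi\p^mf\|_{L^2(\p\Omega)}+\|\Delta f\|_{H^{m-2}}+\|f\|_{H^{m-1}}\big).\label{eq:green}
\end{gather}
\end{lemma}
\textit{Proof: }Inequality (\ref{eq:hodge}) is algebraic in $N$ and $\alpha=\p^ku$. By homogeneity and compactness of $\{|N|\leq1\}$, it suffices to show that $\alpha=0$ when the right side vanishes. Such an $\alpha$ is symmetric in all indices and trace free. If $|N|<1$, then $Q$ is definite and $\alpha=0$. Otherwise rotate so that $N=e_n$. All components with at most one index $n$ vanish, and $\alpha_{nn\cdots}=-\sum_{i<n}\alpha_{ii\cdots}$ gives the rest by induction.

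For (\ref{eq:green}), put $g=\p^{m-2}f$ and
\[
J^l=Q^{li}Q(\p_jg,\p_i\p_jg)-Q^{ij}Q(\p_lg,\p_i\p_jg).
\]
The third derivatives of $g$ cancel in $\divg J$. With $u=\p f$ we obtain
\[
|\divg J-G(\p^{m-1}u,\p^{m-1}u)|\leq C|\p^mf|\,(|\Delta g|+|\p^{m-1}f|).
\]
On $\p\Omega$ we have $N_lQ^{li}=0$, so $|N\cdot J|\leq C|\p^{m-1}f|\,|\Pi\p^mf|$. By (\ref{eq:hodge}), the divergence theorem and (\ref{eq:trace}), $\|f\|_{H^m}^2$ is at most $\|f\|_{H^m}$ times the right side of (\ref{eq:green}). $\Box$

\subsection{The logarithm of the temperature}

Set
\[
\sigma=\log\calt,\quad U=(v,B,\sigma),\quad\phi=\divg v,\quad\beta=b\cdot\p\sigma,\quad\cL f=\divg(\calt\p f).
\]
The second line of (\ref{eq:LM}) and the divergence of $D_tv=\calt B\cdot\p B-\calt\p q$ give
\begin{equation}\label{eq:ell}
\cL\sigma=D_t\sigma=\phi,\qquad\cL q=-D_t\phi+\p_i(\calt B_j)\p_jB_i-\p_iv_j\p_jv_i.
\end{equation}
The first line of (\ref{eq:LM}) becomes $D_tv=b\cdot\p b-\frac12\beta b-\calt\p q$ and $D_tb=b\cdot\p v-\frac12\phi b$. Therefore
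\begin{equation}\label{eq:char}
[D_t,D_\pm]=\mp\tfrac12\phi\,b\cdot\p,\qquad D_-(v+b)=-\calt\p q-\tfrac12b\,D_+\sigma.
\end{equation}
Moreover $\divg(v\pm2b)=\phi\pm\beta=D_\pm\sigma$. Thus $E_k^{c+}=\|\p D_t^{k-2}w\|_{L^2}^2$, where
\begin{equation}\label{eq:w}
w=D_-D_+\sigma=D_t\phi-h,\qquad h=b\cdot\p\beta+\tfrac12\phi\beta.
\end{equation}
The operators $D_t$ and $D_\pm$ are tangent to the free surface. Hence $\sigma$, $D_\pm\sigma$, $D_t^jw$ and $D_t^jq$ all vanish on it.

\subsection{Commutator estimates}

We work with the norms
\[
\|f\|_{X^m}=\|f\|_{m,m},\qquad\|f\|_{Y^m}=\|(f,\p f,\p^2f)\|_{X^m}.
\]
The first involves all words of length at most $m$. In particular, $f\in X^{m+1}$ if and only if $f,\p f,D_tf\in X^m$. The Leibniz rule and (\ref{eq:Hprod}) give
\begin{align}
\|fg\|_{X^m}&\leq C\|f\|_{X^i}\|g\|_{X^j},&&m\leq\min(i,j),\quad i+j-m>n/2,\label{eq:prod}\\
\|fg\|_{X^m}&\leq C\|f\|_{X^{s-1}}\|(g,\p g)\|_{X^m},&&m\leq s-1,\quad s>n/2.\label{eq:prod2}
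\end{align}
Indeed, consider a term $\Gamma^lf\,\Gamma^{l'}g$ with $l+l'\leq m$. Its factors are estimated in $H^{i-l}$ and $H^{j-l'}$ for (\ref{eq:prod}), and in $H^{s-1-l}$ and $H^{m+1-l'}$ for (\ref{eq:prod2}). So for $s>n/2$ the space $X^s$ is an algebra, contained in $L^\infty$. By the chain rule it is preserved by smooth functions; in view of (\ref{eq:max}), this includes the logarithm and the powers of $\calt$. We use these facts without further mention.

\begin{lemma}\label{lem:comm}
Suppose that $s>n/2$ and $U,\p U\in X^s$.\\
(i) For $2\leq m\leq s+2$, permuting the letters of $\Gamma^m$ changes $\Gamma^mf$ by at most $C\|\p f\|_{X^{m-2}}$ in $L^2$. Consequently, for $1\leq m\leq s+2$,
\begin{align}
\|f\|_{X^m}&\leq C\big(\|(f,\p f)\|_{X^{m-1}}+\|D_t^mf\|_{L^2}\big),\label{eq:time}\\
\|f\|_{X^m}&\leq C\big(\|(f,D_tf)\|_{X^{m-1}}+\|\p^mf\|_{L^2}\big).\label{eq:space}
\end{align}
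(ii) For $\Lambda\in\{\p,\p^2,\cL\}$, $D\in\{D_t,D_+,D_-\}$, $0\leq m\leq s-1$ and $1\leq j\leq m+1$,
\begin{equation}\label{eq:comm}
\|[\Lambda,D]f\|_{X^m}+\|[\cL,D_t^j]f\|_{X^{m+1-j}}\leq C\|f\|_{Y^m}.
\end{equation}
\end{lemma}
\textit{Proof: }(i) We use induction on $m$. Exchanging adjacent letters $D_t$ and $\p$ produces a term $\pm\Gamma^i(\p v_l\,\p_l\Gamma^jf)$ with $i+j=m-2$. Its $L^2$ norm is at most $C\|\p\Gamma^jf\|_{X^i}$. Every word in this last norm has length at most $m-1$ and contains a letter $\p$, which the inductive hypothesis allows us to move next to $f$. This proves the first claim. Inequalities (\ref{eq:time}) and (\ref{eq:space}) follow, because every word of length $m$ other than $D_t^m$ contains $\p$, and every one other than $\p^m$ contains $D_t$.

(ii) Write $D=\p_t+z\cdot\p$ with $z\in\{v,v\pm b\}$. Then $[\p_i,D]=\p_iz\cdot\p$ and
\begin{equation}\label{eq:LD}
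\begin{aligned}
[\cL,D]f={}&2\calt\p_iz\cdot\p\p_if-(D\calt)\Delta f\\
&+\big(\calt\Delta z+\p_i\calt\,\p_iz-D\p\calt\big)\cdot\p f.
\end{aligned}
\end{equation}
Here $D\calt$ equals $\calt\phi$ or $\calt(\phi\pm\beta)$. Thus in each case $[\Lambda,D]=c_2\p^2+c_1\p$ with $c_2\in X^s$ and $c_1\in X^{s-1}$, and (\ref{eq:prod})--(\ref{eq:prod2}) bound the first term of (\ref{eq:comm}). In particular $\|D_tf\|_{Y^{m-1}}\leq C\|f\|_{Y^m}$ if $m\geq1$. The bound for the second term now follows from $[\cL,D_t^j]=\sum_{i=0}^{j-1}D_t^{j-1-i}[\cL,D_t]D_t^i$. $\Box$

\section{Proof of Theorem \ref{thm:main}}

Section \ref{sec:reg}, which does not depend on the present one, shows that (\ref{eq:boot}) implies
\begin{gather}
U,\p U,\p\phi\in X^{r-1},\qquad q,D_\pm\sigma\in Y^{r-2},\qquad w,\p w,\p\cL q\in X^{r-2},\label{eq:reg1}\\
D_tq\in H^r,\qquad D_t^2q\in H^{r-1},\label{eq:reg2}\\
\|(v,B,\calt,\phi)\|_{r,r-1}+\|q\|_{r,r-2}\leq C.\label{eq:reg3}
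\end{gather}
Note that $X^{r-2}$ is an algebra and that Lemma \ref{lem:comm} applies with $s=r-1$. We first prove $\frac d{dt}E_k\leq C$ for $r_*<k\leq r$, and then recover (\ref{eq:boot}).

\subsection{The temporal derivative of $E_k^c$}

The symmetry $B\mapsto-B$ exchanges $E_k^{c+}$ and $E_k^{c-}$, so we consider only $E_k^{c+}$.

\begin{lemma}\label{lem:heat}
$(D_t-\cL)w\in X^{r-2}$.
\end{lemma}
\textit{Proof: }Since $(D_t-\cL)\sigma=0$,
\[
(D_t-\cL)w=[D_t-\cL,D_-]D_+\sigma+D_-g,\qquad g=[D_t-\cL,D_+]\sigma.
\]
The first term lies in $X^{r-2}$ by (\ref{eq:char}), (\ref{eq:comm}) and $D_+\sigma\in Y^{r-2}$. For the second, use (\ref{eq:char}), (\ref{eq:LD}) and $D_t\p\calt=\p(\calt\phi)-M\p\calt$ to write
\[
g=c_0+c_1\cdot\p^2\sigma+c_2\cdot\Delta(v+b).
\]
The $c_i$ are smooth functions of $(U,\p U,\p\phi)$, so they lie in $X^{r-1}$. Also $\sigma,v+b\in Y^{r-2}$. By (\ref{eq:comm}) it remains to check that $\p^2D_-\sigma$ and $\Delta D_-(v+b)$ lie in $X^{r-2}$. The former is part of (\ref{eq:reg1}). For the latter, (\ref{eq:char}) shows that $\Delta D_-(v+b)+\p\cL q$ is a sum of products of derivatives of order at most two of $\calt,q,b,D_+\sigma$. These four functions lie in $Y^{r-2}$, and $\p\cL q\in X^{r-2}$. $\Box$\\[2mm]
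Let $W=D_t^{k-2}w$. Lemma \ref{lem:heat} and (\ref{eq:comm}), applied to $w\in Y^{r-3}$, give $(D_t-\cL)W\in L^2$. Since $\p W\in L^2$, we have $D_tW=\calt\Delta W+R$ with $R\in L^2$. As $D_tW=0$ on $\p\Omega$,
\begin{equation}\label{eq:dEc}
\frac12\frac d{dt}E_k^{c+}=\int\p W\cdot\p D_tW\,dx+O(1)=-\int(\calt\Delta W+R)\Delta W\,dx+O(1)\leq C.
\end{equation}

\subsection{The temporal derivative of $E_k^a+E_k^b$}

Applying $\p^k$ to the first line of (\ref{eq:LM}) yields
\[
\calt^{-1}D_t\p^kv-B\cdot\p\,\p^kB+\p^k\p q\in L^2,\qquad D_t\p^kB-B\cdot\p\,\p^kv\in L^2.
\]
Indeed, $\phi B\in H^r$, and every commutator term distributes $k-1$ derivatives over two of the factors $\p U,\p\calt^{-1},D_tv\in H^{r-1}$. By (\ref{eq:N}), the coefficients of $G$ and their first derivatives are bounded. Hence
\[
\frac12\frac d{dt}I_k=\int B\cdot\p\big(G(\p^kv,\p^kB)\big)-G(\p^k\p q,\p^kv)\,dx+O(1).
\]
The first term integrates to zero, because $\divg B=0$ and $B\cdot N=0$ on $\p\Omega$. The tensor $\p^k\p q$ is symmetric, so $G(\p^k\p q,\p^kv)=Q(\p_j\p^kq,\p^kv_j)$. Integrating by parts and using $q,\phi\in H^r$, we find
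\begin{equation}\label{eq:dI}
\frac12\frac d{dt}I_k=-\int_{\p\Omega}\Theta\cdot N_j\p^kv_j\,dS+O(1),\qquad\Theta=\Pi\p^kq.
\end{equation}

\begin{lemma}\label{lem:bdry}
$\Pi D_t\Theta-\fra^{-1}N_j\Pi\p^kv_j\in L^2(\p\Omega)$.
\end{lemma}
\textit{Proof: }Let $M_{(l)}$ denote the action of the matrix $M$ on the $l$-th index. By the Leibniz rule,
\[
D_t\p^kq=\p^kD_tq-\p_jq\,\p^kv_j-\sum_{l=1}^kM_{(l)}\p^kq-R',
\]
where $R'$ is a sum of products $\p^iv\,\p^{k+1-i}q$ with $2\leq i\leq k-1$. By (\ref{eq:Hprod}) we have $R'\in H^1$, so $R'\in L^2(\p\Omega)$. Next, $\Pi\p^kD_tq\in L^2(\p\Omega)$ by (\ref{eq:reg2}) and Lemma \ref{lem:tan} below. Also $-\p_jq=\fra^{-1}N_j$ on $\p\Omega$.

There remain the terms with $M_{(l)}$ and those in which $D_t$ falls on a projection in $\Theta$. By (\ref{eq:kin}), $\Pi\,D_t\Pi=\Pi M(I-\Pi)$ as matrices. So on each index these terms combine into
\[
\Pi\,D_t\Pi-\Pi M=-\Pi M\Pi.
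\]
Their sum is therefore bounded pointwise by $C|\Theta|$. Finally $\Theta\in L^2(\p\Omega)$, since $\fra^{-1}=|\p q|\leq C$. $\Box$\\[2mm]
By (\ref{eq:reg2}), $D_t\p q=\p D_tq-M\p q$ is bounded, and hence so is $D_t\fra$. Since $\Theta=\Pi\Theta$, Lemma \ref{lem:bdry} and (\ref{eq:kin}) give
\[
\frac12\frac d{dt}\int_{\p\Omega}\fra|\Theta|^2dS=\int_{\p\Omega}\Theta\cdot N_j\p^kv_j\,dS+O(1).
\]
Adding (\ref{eq:dI}), we conclude that
\begin{equation}\label{eq:dEab}
\frac d{dt}(E_k^a+E_k^b)\leq C.
\end{equation}

\subsection{Completion of the proof}

Each term of $\cE_{r_*}$ has the form $\|\Gamma^mf\|_{L^2}^2$, and $D_t\Gamma^mf$ is counted in (\ref{eq:reg3}) because $r>r_*$. Together with (\ref{eq:dEc}), (\ref{eq:dEab}) and (\ref{eq:kin}), this gives
\[
\frac d{dt}\cE_r\leq C,\qquad\Big|\frac d{dt}\vol\cD_t\Big|\leq C.
\]
By (\ref{eq:reg1})--(\ref{eq:reg2}), the material derivatives of $\p q$, $\p^2q$ and $\p D_tq$ lie in $H^{r-2}\subset L^\infty$. On $\p\Omega$,
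\begin{equation}\label{eq:theta}
-\p_Nq=|\p q|,\qquad N=-\p q/|\p q|,\qquad\theta=-\fra\,\Pi\p^2q,
\end{equation}
so $|D_t\theta|\leq C$ as well.

For the injectivity radius, let $x(t)\neq y(t)$ be two particles on the free surface, and put $e=y-x$ and $\kappa=\kappa(x,y)$. By (\ref{eq:kin}), with $N$ and $M$ evaluated at $x$,
\[
\frac{d\kappa}{dt}=\frac{2N\cdot\big(v(y)-v(x)-e\cdot\p v(x)\big)}{|e|^2}+\kappa\Big(N\cdot MN-\frac{2e\cdot(v(y)-v(x))}{|e|^2}\Big).
\]
For any $C^2$ extension $\tilde v$ of $v(t)$ to $\mathbb R^n$, Taylor's formula yields
\begin{equation}\label{eq:kappa}
|d\kappa/dt|\leq C(n)\|\tilde v\|_{C^2(\mathbb R^n)}(1+|\kappa|).
\end{equation}
This inequality does not use (\ref{eq:boot}). Applied to a fixed smooth extension of the solution, it shows by Lemma \ref{lem:reach} that $\log(1+1/\iota_0)$ is locally Lipschitz in time. Thus $\iota_0$ is continuous. Under (\ref{eq:boot}) we have $|\kappa|\leq2K_*$, and the extension in Appendix \ref{sec:sob} satisfies $\|\tilde v\|_{C^2}\leq C\|v\|_{H^r}\leq C$ because $r>n/2+2$. Then $|d\kappa/dt|\leq C$.

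We have found a constant $C_0$, with the same dependence as $C$, such that the following is true whenever (\ref{eq:boot}) holds on $[0,t]$. The energy increases by at most $C_0t$. The numbers $\vol\cD_t$ and $1/\iota_0$ change by at most $C_0t$, and so do $-\p_Nq$, $|\theta|$, $|\p^2q|$ and $|\p D_tq|$ along each boundary particle. With $\omega_n$ the volume of the unit ball, set
\[
T=\frac1{4C_0}\min\Big\{\epsilon_{0*},\ L_*,\ \cE_r(0),\ \vol\cD_0,\ \Big(\frac{\omega_n}{\vol\cD_0}\Big)^{1/n}\Big\}.
\]
This is positive by (\ref{eq:max}). The last entry is at most $1/\iota_0(0)\leq K_*$, since $\cD_0$ contains a ball of radius $\iota_0(0)$. So if (\ref{eq:boot}) holds on $[0,t]$ with $t\leq T$, then all conclusions of the theorem hold on $[0,t]$, and the inequalities (\ref{eq:boot}) are strict there. By continuity, (\ref{eq:boot}) holds for all $t\leq T$ in the interval of existence. This proves Theorem \ref{thm:main}. $\Box$\\[2mm]
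\textit{Proof of Corollary \ref{cor:reg}: }The interior bound is contained in (\ref{eq:reg3}). By (\ref{eq:theta}), $\overline\p^k\theta+\fra\Pi\p^{k+2}q$ is a sum of bounded functions of $\p q$ times products $\prod_i\p^{j_i}\p^2q$ with $\sum j_i\leq k-1$. For $k\leq r-2$ these products lie in $H^1$, hence in $L^2(\p\Omega)$. The term $\Pi\p^{k+2}q$ is bounded by (\ref{eq:trace}) if $k<r-2$, and by $E_r^a$ if $k=r-2$. $\Box$

\section{Regularity estimates}\label{sec:reg}

\begin{proposition}\label{prop:reg}
The assumptions (\ref{eq:boot}) imply (\ref{eq:reg1})--(\ref{eq:reg3}).
\end{proposition}
We show by induction that, for $r_*-1\leq s\leq r-1$,
\begin{equation}\label{eq:ind}
U,\ \p U,\ \p\phi\in X^s,\qquad q\in H^{s+1}.
\end{equation}
For $s=r_*-1>n/2$ this follows from $\cE_{r_*}\leq C$. From now on we assume (\ref{eq:ind}) for some $s\leq r-2$ and put $k=s+2$. Then $r_*<k\leq r$, so $E_k\leq C$.

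\subsection{Boundary regularity}

Since $\Delta f=\calt^{-1}\cL f-\p\sigma\cdot\p f$, we may replace $\Delta$ by $\cL$ in (\ref{eq:green}) for $m\leq k$. Lemma \ref{lem:comm}(i) and $\phi,\p\phi\in X^s$ give $D_t\phi\in H^s$, so $\cL q\in H^s$ by (\ref{eq:ell}). As $\p q\in H^s\subset L^\infty$, the weight $\fra$ in $E_k^a$ is bounded below. Therefore
\begin{equation}\label{eq:qk}
\Pi\p^kq\in L^2(\p\Omega),\qquad\text{and, by (\ref{eq:green}),}\qquad q\in H^k.
\end{equation}
The next lemma transfers the first of these bounds from $q$ to other functions.

\begin{lemma}\label{lem:tan}
If $f=0$ on $\p\Omega$ and $2\leq m\leq k$, then
\[
\|\Pi\p^mf\|_{L^2(\p\Omega)}^2\leq C\|f\|_{H^{m-1}}\|f\|_{H^m}.
\]
\end{lemma}
\textit{Proof: }Let $P=|\p q|^2I-\p q\otimes\p q\in H^{k-1}$ and $Z_i=P_{ij}\p_j$. On $\p\Omega$ we have $P=|\p q|^2\Pi$, so the $Z_i$ are tangent and $Z_{i_1}\cdots Z_{i_m}f=0$ there. Expanding this identity gives
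\begin{equation}\label{eq:Z}
|\p q|^{2m}\,\Pi\p^mf+\sum_{j=1}^{m-1}c_j\cdot\p^jf=0\qquad\text{on }\p\Omega.
\end{equation}
The coefficient $c_j$ does not depend on $f$. It is a sum of products of entries of $P$ carrying $m-j$ derivatives in total, so $c_j\in H^{k-1-m+j}$. Since $k-2>n/2$, (\ref{eq:Hprod}) gives
\[
\|c_j\cdot\p^jf\|_{L^2}\leq C\|f\|_{H^{m-1}},\qquad\|c_j\cdot\p^jf\|_{H^1}\leq C\|f\|_{H^m},
\]
unless $(m,j)=(k,1)$. By (\ref{eq:trace}), these terms obey the required bound.

For the exceptional term, take $f=q$ and $m=k$ in (\ref{eq:Z}). By (\ref{eq:qk}) and the bounds just proved, $c_1\cdot\p q\in L^2(\p\Omega)$. For general $f$, the vectors $\p f$ and $\p q$ are parallel on $\p\Omega$, and $|\p q|\geq\epsilon_{0*}/2$. Hence
\[
\|c_1\cdot\p f\|_{L^2(\p\Omega)}\leq C\|\p f\|_{L^\infty}\|c_1\cdot\p q\|_{L^2(\p\Omega)}\leq C\|f\|_{H^{k-1}}.
\]
Dividing (\ref{eq:Z}) by $|\p q|^{2m}$ completes the proof. $\Box$

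\begin{proposition}\label{prop:dir}
If $f$ vanishes on the free surface at all times and $0\leq m\leq s$, then
\[
\|f\|_{H^{m+2}}\leq C\|\cL f\|_{H^m},\qquad\|f\|_{Y^m}\leq C\|\cL f\|_{X^m}.
\]
\end{proposition}
\textit{Proof: }Integrating $f\cL f$ by parts and using Poincar\'e's inequality gives $\|f\|_{H^1}\leq C\|\cL f\|_{L^2}$. Next, (\ref{eq:green}), Lemma \ref{lem:tan} and Young's inequality give
\[
\|f\|_{H^{m+2}}\leq C(\|\cL f\|_{H^m}+\|f\|_{H^{m+1}}).
\]
The first estimate follows by induction on $m$, and it includes the case $m=0$ of the second. For $m\geq1$, apply (\ref{eq:space}) to $(f,\p f,\p^2f)$ and use (\ref{eq:comm}):
\[
\|f\|_{Y^m}\leq C\big(\|f\|_{Y^{m-1}}+\|D_tf\|_{Y^{m-1}}+\|f\|_{H^{m+2}}\big).
\]
The function $D_tf$ also vanishes on the free surface. By induction and (\ref{eq:comm}),
\[
\|D_tf\|_{Y^{m-1}}\leq C\|D_t\cL f+[\cL,D_t]f\|_{X^{m-1}}\leq C\big(\|\cL f\|_{X^m}+\|f\|_{Y^{m-1}}\big),
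\]
and $\|f\|_{Y^{m-1}}\leq C\|\cL f\|_{X^{m-1}}$. $\Box$

\subsection{Estimates of $(v,B,q,\calt)$}

\begin{lemma}\label{lem:U}
We have $\sigma,q\in Y^s$ and $U,\p U\in X^{s+1}$.
\end{lemma}
\textit{Proof: }From $\cL\sigma=\phi\in X^s$ and Proposition \ref{prop:dir} we get $\sigma\in Y^s$. So $h\in X^s$ in (\ref{eq:w}). Poincar\'e's inequality and $E_k^{c+}\leq C$ give $D_t^sw\in L^2$. Thus $D_t^{s+1}\phi=D_t^s(w+h)\in L^2$, and $\phi\in X^{s+1}$ by (\ref{eq:time}). Now (\ref{eq:ell}) gives $\cL q\in X^s$, whence $q\in Y^s$.

Write the evolution equations as
\[
D_tU=A^i\p_iU+F,\qquad F=(-\calt\p q,\,-\phi B,\,\phi),
\]
where the matrices $A^i$ are smooth functions of $U$. We know that $A,\p A,F,\p F\in X^s$. In particular $D_tU\in X^s$, so $U\in X^{s+1}$. We prove $\p^lU\in X^{k-l}$ by descending induction on $l=k,\dots,1$. For $l=k$ this follows from $\sigma\in Y^s$ and (\ref{eq:hodge}), since $I_k\leq C$, $\p\phi\in H^s$ and $\divg B=0$. For $1\leq l<k$,
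\[
D_t\p^lU=A^i\p_i\p^lU+\p^lF+[\p^l,A^i-v^iI]\p_iU.
\]
Each term lies in $X^{k-l-1}=X^{s-(l-1)}$. For the first this follows from the inductive hypothesis, and for the second from $\p F\in X^s$. The third distributes $l-1$ derivatives over two factors in $X^s$. As $\p^lU$ and $\p^{l+1}U$ also lie in $X^{k-l-1}$, we obtain $\p^lU\in X^{k-l}$. The case $l=1$ is $\p U\in X^{s+1}$. $\Box$

\subsection{Estimates of $\divg v$ and further regularity}

\begin{lemma}\label{lem:phi}
We have $D_\pm\sigma\in Y^s$, $\p h\in X^s$ and $\p\phi\in X^{s+1}$.
\end{lemma}
\textit{Proof: }By Lemma \ref{lem:U}, (\ref{eq:comm}) is now available for $m=s$. Hence
\[
\cL D_\pm\sigma=D_\pm\phi+[\cL,D_\pm]\sigma\in X^s,
\]
and Proposition \ref{prop:dir} gives $D_\pm\sigma=\phi\pm\beta\in Y^s$. Thus $\phi,\beta\in Y^s$, and $\p h\in X^s$. By Lemma \ref{lem:comm}(i) and $E_k^{c+}\leq C$,
\[
\p D_t^{s+1}\phi=\p D_t^sw+\p D_t^sh\in L^2.
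\]
The same lemma gives $D_t^{s+1}\p\phi\in L^2$. Since $\p\phi,\p^2\phi\in X^s$, (\ref{eq:time}) yields $\p\phi\in X^{s+1}$. $\Box$\\[2mm]
\textit{Proof of Proposition \ref{prop:reg}: }Lemmas \ref{lem:U} and \ref{lem:phi} give (\ref{eq:ind}) with $s+1$ in place of $s$, which completes the induction. In particular, all results of this section hold with $s=r-2$ and $k=r$. Then $D_t\phi,\p D_t\phi\in X^{r-2}$. By (\ref{eq:ell}) and (\ref{eq:w}), the functions $w,\p w,\cL q,\p\cL q$ lie in $X^{r-2}$ too. This proves (\ref{eq:reg1}).

Let $j\in\{1,2\}$. Since $r\geq4$, we have $r-1-j\geq1$, so Lemma \ref{lem:comm}(i) and $\cL q,\p\cL q\in X^{r-2}$ give $D_t^j\cL q\in H^{r-1-j}$. By (\ref{eq:comm}) and $q\in Y^{r-2}$, also $[\cL,D_t^j]q\in H^{r-1-j}$. Proposition \ref{prop:dir} now yields $D_t^jq\in H^{r+1-j}$, which is (\ref{eq:reg2}).

Finally, for $l\in\{1,2\}$, every word counted in $\|\cdot\|_{r,r-l}$ can be permuted into $\Gamma^m\p^i$ with $m\leq r-l$ and $i\leq l$. So (\ref{eq:reg3}) follows from (\ref{eq:reg1}) and Lemma \ref{lem:comm}(i). $\Box$

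\appendix

\section{Sobolev inequalities}\label{sec:sob}

By (\ref{eq:boot}) and Lemma \ref{lem:reach}, $\Omega$ satisfies the interior and exterior ball conditions with radius $1/(2K_*)$. So in every ball of radius $c(n)/K_*$ centred on $\p\Omega$, the domain is the region below a graph with Lipschitz constant at most $1$. For such a domain, Stein's theorem \cite[Chapter VI, Theorem 5]{St} provides a linear extension operator $H^m(\Omega)\to H^m(\mathbb R^n)$, for all integers $m\geq0$, whose norm depends only on $n,m,K_*$.

The classical inequalities on $\mathbb R^n$ therefore hold on $\Omega$ with constant $C$. We use the embedding $H^m\subset C^j$ for $m>j+n/2$, and the product rule
\begin{equation}\label{eq:Hprod}
\|fg\|_{H^m}\leq C\|f\|_{H^i}\|g\|_{H^j},\qquad0\leq m\leq\min(i,j),\quad i+j-m>n/2.
\end{equation}
We also use Poincar\'e's inequality $\|f\|_{L^2}\leq C(n)(\vol\Omega)^{1/n}\|\p f\|_{L^2}$ for $f$ vanishing on $\p\Omega$. Here $\vol\Omega\leq C$ by (\ref{eq:max}) and (\ref{eq:boot}).

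\end{document}
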